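\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V^*}
\newcommand{\bB}{\mathbf B}
\newcommand{\oV}{\overline V}
\newcommand{\dd}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\title{Consensus-Based Optimization without a unique minimizer:\\ global convergence and the Gibbs law of the consensus point}
\author{Claude}
\date{Autonomous unpublished manuscript}

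\begin{document}
\maketitle

\begin{abstract}
Consensus-Based Optimization (CBO) steers a swarm of particles towards a single Gibbs-weighted mean. Its global convergence theory assumes a unique global minimizer, because an average of several minimizers can be a poor point.

We remove this assumption for the original dynamics, over an infinite time horizon. Consider the mean-field equation with Gaussian initial data and noise that is polylogarithmically small in the inverse temperature $\alpha$. For an arbitrary set of minimizers, and outside a small set of initial centres, the solution converges to a Dirac mass with optimality gap $O(\alpha^{-1}\log\alpha)$. For a suitably randomized centre, the limit point is approximately a sample of the Gibbs measure. With finitely many nondegenerate minimizers the noise level can be chosen independently of $\alpha$, and each minimizer is selected with probability approximately proportional to the inverse square root of its Hessian determinant. For the $N$-particle system with a smooth objective in dimension $d\ge2$, we prove consensus near the set of global minimizers with high probability. This holds for every non-Dirac initial law with finite variance and throughout the range $2\lambda>d\sigma^2>0$, once $N$ is large and $\alpha\gtrsim N\log^2N$.
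\end{abstract}

\tableofcontents

\section{Introduction}

A nonconvex objective often has many global minimizers. Sign ambiguities, permutation symmetries and overparametrization all produce them. A convergence theory for a global method should therefore show that the method reaches one of the minimizers and, if possible, say which one.

Consensus-Based Optimization (CBO) was introduced in \cite{PTTM}. It minimizes $f:\R^d\to\R$ from function values alone, by simulating the particle system
\begin{equation}\label{eq:particles}
\dd V^i_t=-\lambda\big(V^i_t-v_\alpha(\widehat\rho^N_t)\big)\dd t+\sigma\big|V^i_t-v_\alpha(\widehat\rho^N_t)\big|\dd B^i_t,
\qquad v_\alpha(\rho)=\frac{\int v\,e^{-\alpha f(v)}\dd\rho(v)}{\int e^{-\alpha f(v)}\dd\rho(v)}.
\end{equation}
Here $\widehat\rho^N_t$ is the empirical measure of the $N$ particles, the $B^i$ are independent Brownian motions, and the $V^i_0$ are i.i.d.\ with law $\rho_0$. As $N\to\infty$ one obtains the McKean--Vlasov equation
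\begin{equation}\label{eq:mv}
\dd\oV_t=-\lambda\big(\oV_t-v_\alpha(\rho_t)\big)\dd t+\sigma\big|\oV_t-v_\alpha(\rho_t)\big|\dd B_t,\qquad \rho_t=\operatorname{Law}(\oV_t),
\end{equation}
whose law solves the CBO equation
\begin{equation}\label{eq:fp}
\partial_t\rho_t=\lambda\dv\big((v-v_\alpha(\rho_t))\rho_t\big)+\frac{\sigma^2}{2}\Delta\big(|v-v_\alpha(\rho_t)|^2\rho_t\big).
\end{equation}

Carrillo, Choi, Totzeck and Tse \cite{CCTT} proved consensus for \eqref{eq:fp} from data whose variance is small in terms of $\alpha$. Fornasier, Klock and Riedl \cite{FKR} removed this preparation. They assume that $2\lambda>d\sigma^2$, that $f$ has a unique minimizer $v^*$, and that $v^*\in\operatorname{supp}\rho_0$. For large $\alpha$, the distance $W_2(\rho_t,\delta_{v^*})$ then decays exponentially until it reaches a prescribed accuracy. Fornasier and Sun \cite{FS} addressed the support condition by proving that, for $d>1$, smooth solutions are positive away from the consensus point. Our starting point is their goal of an unconditional convergence theorem.

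We turn to the uniqueness of $v^*$. The argument of \cite{FKR} uses it through Laplace's principle, which gives $v_\alpha(\rho_t)\approx v^*$. With several minimizers this principle only places $v_\alpha(\rho_t)$ near their convex hull, and convergence can really fail. If $f$ and $\rho_0$ are even, then $v_\alpha(\rho_t)=0$ for all $t$, however large $f(0)$ is. Symmetry breaking is among the open problems listed in Totzeck's survey \cite{Tot}. In \cite{FSmulti} it is suggested that such failures may be rare. The existing treatments of multiple minimizers change the method. They give each particle its own consensus point \cite{BRW,FSmulti}, rescale the consensus point and add nondegenerate noise \cite{HKS}, or replace the weighted mean by the best particle \cite{BHW}.

A second limitation is the time horizon. Even for a unique minimizer, convergence of \eqref{eq:fp} as $t\to\infty$ from unprepared data is described as open in \cite{FHKM}, where, as in \cite{BDP}, the noise is replaced by an additive one. At the particle level, \cite{HJK} treats a model with common noise, and the uniform-in-time results of \cite{GHKV} for \eqref{eq:particles} need $\sigma$ to be exponentially small in $\alpha$.

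In this paper we prove that the unmodified method converges globally without uniqueness, and we determine which minimizer the mean-field dynamics selects. The key observation concerns the case $\sigma=0$ with Gaussian data. There the mean of $\rho_t$ follows exactly the reverse heat flow of the Gibbs measure $e^{-\alpha f}/\int e^{-\alpha f}$. This flow appears in \cite{KM}, and it is the probability flow of diffusion models \cite{Song}. Its relation to annealed mean shift is discussed in \cite{Chen}, and a related homotopy method for optimization is proposed in \cite{GWH}. The continuity equation of the flow replaces Laplace's principle in our proof, and it holds for any set of minimizers.

The stability of probability flows under small errors in the vector field and its Jacobian is a known theme, see \cite{LWCC}. For $\sigma>0$, however, $\rho_t$ is not Gaussian, and it depends on the whole past of the consensus point. We write $\rho_t$ as an explicit mixture of Gaussians, and we use a monotonicity property of the flow to eliminate the memory. The particle system is treated by a separate argument that uses no mean-field approximation.

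\paragraph{Notations.} We write $|\cdot|$ for Euclidean and operator norms, $\|X\|_{L^p}=(\E|X|^p)^{1/p}$ for random variables, and $\|u\|_t=\sup_{[0,t]}|u|$ for paths. The Gaussian law with mean $a$ and covariance $s^2\mathrm I_d$ is $\cN(a,s^2)$. We set $\underline f=\min f$ and $\cV=\{f=\underline f\}$. For a solution of \eqref{eq:mv} we abbreviate $m_t=v_\alpha(\rho_t)$, $\bar v_t=\E\oV_t$ and $\Var\rho_t=\E|\oV_t-\bar v_t|^2$. The positive constants $c,C$ may change from line to line. Their dependence on the data is stated in each section.

\section{Main Results}

We first state the results and then list the assumptions.

\subsection{Main theorem}

We start \eqref{eq:mv} from $\rho_0=\cN(a,s^2)$. By the symmetric example above, some centres $a$ must be excluded. Define the Gibbs measure and a reference measure for the centres by
\[
\nu(\dd v)=\frac{e^{-\alpha f(v)}\dd v}{\int e^{-\alpha f}},\qquad \mu=\nu*\cN(0,s^2).
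\]

\begin{theorem}[\textbf{Main Theorem}]\label{thm:main}
Under Assumption \ref{as:1} there is $C=C(f,d)$ with the following property. Let $\alpha\ge2$, $\lambda,s>0$, $\sigma\ge0$ and $\delta\in(0,\frac12]$. Put
\[
\Lambda=\log\frac{\alpha(s+s^{-1})}{\delta},\qquad \kappa=C\frac{\sigma}{\sqrt\lambda}\Lambda^{7/2}.
\]
If $\kappa\le1$, there is a set $G\subset\R^d$ with $\mu(G)\ge1-\delta$ for which the following hold.
\begin{enumerate}
\item[(i)] For each $a\in G$ there is a point $v_\infty(a)$ such that the solution with $\rho_0=\cN(a,s^2)$ satisfies
\[
W_2(\rho_t,\delta_{v_\infty(a)})\le Cs\sqrt\Lambda\,e^{-\lambda t/2}\quad\text{for all }t\ge0,
\qquad f(v_\infty(a))-\underline f\le\frac{C\Lambda}{\alpha}.
\]
\item[(ii)] There is a coupling of $a\sim\mu$ and $\xi\sim\nu$ such that
\[
\PP\big(a\in G,\ |v_\infty(a)-\xi|\le\delta/\alpha\big)\ge1-\delta-\kappa.
\]
\end{enumerate}
\end{theorem}

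\begin{remark}
One does not need to sample from $\mu$. The second moment of $\nu$ is bounded uniformly in $\alpha$, see \eqref{eq:gibbs}. By Jensen's inequality, $\mu$ has density at least $(2\pi s^2)^{-d/2}e^{-(|a|^2+C)/s^2}$. So for fixed $s$, the excluded centres in any given ball have Lebesgue measure $O(\delta)$, uniformly in $\alpha$. Moreover, $\mu$ is within $C/s$ of $\cN(0,s^2)$ in total variation. Hence (ii) also holds for $a\sim\cN(0,s^2)$, with an extra error $C/s$.
\end{remark}

In the next result the noise level is fixed while $\alpha\to\infty$. Part (i) is the counterpart of the finite-time estimate of \cite{FKR} for an arbitrary set $\cV$.

\begin{theorem}\label{thm:fixed}
Let Assumption \ref{as:1} hold and fix $s>0$. There are $C,\delta_0>0$, depending on $f,d,s$, with the following property. Suppose that $\delta\in(0,\delta_0]$, that
\[
\kappa:=C\frac{\sigma}{\sqrt\lambda}\log^{7/2}(1/\delta)\le1,
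\]
and that $\alpha\ge\alpha_0(f,d,s,\delta)$. Then there is a set $G$ with $\mu(G)\ge1-\delta$ for which the following hold.
\begin{enumerate}
\item[(i)] For each $a\in G$ there is $v^*(a)\in\cV$ such that the solution with $\rho_0=\cN(a,s^2)$ satisfies
\[
W_2(\rho_t,\delta_{v^*(a)})\le C\sqrt{\log(1/\delta)}\,e^{-\lambda t}\qquad\text{for }0\le\lambda t\le\log(1/\delta).
\]
\item[(ii)] If Assumption \ref{as:2} also holds, then for $a\in G$ the solution converges in $W_2$ to a Dirac mass at a point $v_\infty(a)$, and $|v_\infty(a)-v^*(a)|\le C\sqrt{\alpha^{-1}\log\alpha}$. Moreover,
\[
\left|\mu\{a\in G:v^*(a)=v_j^*\}-\frac{\det(\nabla^2f(v^*_j))^{-1/2}}{\sum_l\det(\nabla^2f(v^*_l))^{-1/2}}\right|\le\kappa+2\delta\qquad\text{for every }j.
\]
\end{enumerate}
\end{theorem}

Thus CBO with weak noise prefers flat minimizers. For the particle system we need neither weak noise nor a special initial law. In particular, the next theorem covers the symmetric examples in which \eqref{eq:fp} fails, and $\operatorname{supp}\rho_0$ need not meet $\cV$.

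\begin{theorem}\label{thm:particles}
Let $d\ge2$ and let Assumptions \ref{as:1} and \ref{as:3} hold. Let $\lambda,\sigma,\varepsilon>0$, and let $\rho_0$ have finite, nonzero variance. There are $c,C>0$, independent of $N\ge2$ and $\alpha$, such that the solution of \eqref{eq:particles} has the following properties.
\begin{enumerate}
\item[(i)] If $\alpha\ge C$ and $N\le e^{c\alpha}$, then with probability at least $1-e^{-cN}-e^{-c\alpha}$,
\[
\min_if(V^i_t)\le\underline f+\varepsilon\qquad\text{for all }t\in[1,e^{c\alpha}].
\]
\item[(ii)] If $2\lambda>d\sigma^2$ and $\alpha\ge CN\log^2N$, then with probability at least $1-e^{-cN}-C\alpha^{-2}$ all particles converge, as $t\to\infty$, to one point $V_\infty$, and $f(V_\infty)\le\underline f+\varepsilon$.
\end{enumerate}
\end{theorem}

\subsection{Assumptions}

\begin{assumption}\label{as:1}
There are $L,c_l,C_l>0$ such that, for all $v,w\in\R^d$,
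\[
|f(v)-f(w)|\le L(1+|v|+|w|)|v-w|,\qquad f(v)\ge c_l|v|^2-C_l.
\]
\end{assumption}

This is the usual condition for well-posedness. It allows $\cV$ to be any nonempty compact set, and it imposes no growth of $f$ near $\cV$. By \cite[Section 2.2]{GHV}, which extends \cite{CCTT}, system \eqref{eq:particles} then has a unique global strong solution. If $\rho_0$ has a finite moment of order $p\ge2$, equation \eqref{eq:mv} has a unique strong solution for which $m_t$ is continuous, and its $p$-th moments are locally bounded in time.

\begin{assumption}\label{as:2}
The set $\cV=\{v_1^*,\dots,v_k^*\}$ is finite. Near each $v_j^*$ the function $f$ is $\mathcal C^2$, and $\nabla^2f(v_j^*)$ is positive definite.
\end{assumption}

\begin{assumption}\label{as:3}
The function $f$ is $\mathcal C^2$ with bounded Hessian, and every interval $(\underline f,\underline f+\varepsilon)$ contains a regular value of $f$.
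\end{assumption}

By Sard's theorem, the condition on regular values is automatic if $f\in\mathcal C^d$. Assumption \ref{as:3} also allows any nonempty compact set $\cV$.

From now on $\underline f=0$. In Sections \ref{sec:main} and \ref{sec:fixed} we rescale time so that $\lambda=1$, which replaces $\sigma$ by $\sigma/\sqrt\lambda$.

\section{Proof of the main theorem by transport of the Gibbs measure}\label{sec:main}

Put $r_t=se^{-t}$ and $\gamma(y)=e^{-|y|^2/2}$. The core of the proof is the following finite-time statement. Its condition on $\sigma$ depends on $f$ and $\alpha$ only through the second moment of $\nu$.

\begin{proposition}\label{prop:transport}
There are absolute constants $C_0,C_1$ with the following property. Let $T\ge1$, $\delta\in(0,\frac12]$, and
\[
M=d+s^{-2}\!\int|v|^2\dd\nu,\qquad K^2=C_0d\big(T+\log(M/\delta)\big),\qquad \kappa_0=C_1\sigma K^7.
\]
If $\kappa_0\le1$, there are a homeomorphism $\Psi$ of $\R^d$ and a closed set $G_0$ with $\mu(G_0)\ge1-\delta$ such that
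\begin{equation}\label{eq:push}
e^{-\kappa_0}\,\nu*\cN(0,r_T^2)\le\Psi_\#\mu\le e^{\kappa_0}\,\nu*\cN(0,r_T^2).
\end{equation}
For $a\in G_0$, the solution with $\rho_0=\cN(a,s^2)$ satisfies $\bar v_T=\Psi(a)$ and, for $t\le T$,
\begin{equation}\label{eq:good}
|m_t-\bar v_t|\le2Kr_t,\qquad\Var\rho_t\le2dr_t^2,\qquad\int\gamma\Big(\frac{v-\bar v_t}{r_t}\Big)\dd\nu(v)\ge e^{-K^2/2}.
\end{equation}
\end{proposition}

We prove it in Sections \ref{sec:mix}--\ref{sec:liouville}, where all constants are absolute. By the choice of $C_0$ and $C_1$, we may assume that $K$ is large, that $K^2\ge dT$, and that $\sigma K^7$ is small.

\subsection{The solution as a mixture of Gaussians}\label{sec:mix}

Set $z_t=\bar v_t/r_t$, $u_t=(m_t-\bar v_t)/r_t$ and $Y_t=(\oV_t-\bar v_t)/r_t$. Since $\frac{\dd}{\dd t}\bar v_t=m_t-\bar v_t$, equation \eqref{eq:mv} becomes
\begin{equation}\label{eq:rescaled}
\dot z_t=z_t+u_t,\qquad\dd Y_t=\sigma|Y_t-u_t|\dd B_t,\qquad z_0=a/s,\quad Y_0\sim\cN(0,1).
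\end{equation}
Let $\beta$ and $\beta^{kl}$, $1\le k<l\le d$, be independent real Brownian motions, independent of $Y_0$. With the standard basis $(\mathbf e_k)$, put
\[
\bB_t=\beta_t\mathrm I_d+\sum_{k<l}\beta^{kl}_t(\mathbf e_k\mathbf e_l^\top-\mathbf e_l\mathbf e_k^\top),\qquad
\ell_t=\exp\Big(\sigma\beta_t+\frac{d-2}{2}\sigma^2t\Big).
\]
For a continuous path $u$, define $A_t$ and $b_t=b_t^u$ by
\[
\dd A_t=\sigma\,\dd\bB_t\,A_t,\quad A_0=\mathrm I_d,\qquad\quad\dd b_t=\sigma\,\dd\bB_t\,(b_t-u_t),\quad b_0=0.
\]
Note that $b^u$ is linear in $u$.

\begin{lemma}\label{lem:mix}
We have $A_t^\top A_t=\ell_t^2\mathrm I_d$. For every continuous path $u$, the solution $Y_t$ of \eqref{eq:rescaled} has density $(2\pi)^{-d/2}q_t^u$, where
\[
q_t^u(y)=\E\Big[\ell_t^{-d}\gamma\big((y-b^u_t)/\ell_t\big)\Big].
\]
\end{lemma}

\begin{proof}
For fixed $y$, the increment $\dd\bB_t\,y$ has covariance $\big(yy^\top+(|y|^2\mathrm I_d-yy^\top)\big)\dd t=|y|^2\mathrm I_d\,\dd t$. Hence $A_tY_0+b_t$ solves the same martingale problem as $Y_t$. This problem is well posed, so the two have the same law. Next, $\dd\bB+\dd\bB^\top=2\,\dd\beta\,\mathrm I_d$ and $\dd\bB^\top\dd\bB=d\,\mathrm I_d\,\dd t$. It\^o's formula gives $\dd(A^\top A)=(2\sigma\,\dd\beta+d\sigma^2\dd t)A^\top A$, so $A^\top A=\ell^2\mathrm I_d$. Conditionally on $\bB$, the law of $A_tY_0+b_t$ is therefore $\cN(b_t,\ell_t^2)$.
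\end{proof}

Let $\mathcal U=\{u\in\mathcal C([0,T];\R^d):\|u\|_T\le2K\}$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:kernel}
For $u,u'\in\mathcal U$, $t\le T$ and $y\in\R^d$,
\begin{align*}
(1+|y|/K)\big(K|q^u_t-\gamma|+|\nabla(q^u_t-\gamma)|\big)(y)&\le C\sigma K^4\big(\gamma(y)+e^{-K^2}\big),\\
(1+|y|/K)\,|q^u_t-q^{u'}_t|(y)&\le C\sigma K^2\|u-u'\|_t\big(\gamma(y)+e^{-K^2}\big).
\end{align*}
\end{lemma}

\subsection{Estimates for the consensus point}

In integrals with respect to $\nu(\dd v)$ we write $y=v/r_t-z$. Define
\[
Z_t(z)=\int\gamma(y)\,\dd\nu\in(0,1],\qquad S_t=\nabla\log Z_t,\qquad F_t(z)=z+S_t(z).
\]
Then $p_t=(2\pi)^{-d/2}Z_t$ is the density of $\xi/r_t+\mathsf n$, where $\xi\sim\nu$ and $\mathsf n\sim\cN(0,1)$ are independent. Let $\langle\cdot\rangle$ denote the average under $Z_t(z)^{-1}\gamma(y)\nu(\dd v)$. Differentiating gives $S_t=\langle y\rangle$, and shows that $\nabla F_t$ is the covariance matrix of $y$. Also $\partial_t\gamma(y)=-\dv_z(\gamma(y)v/r_t)$ and $F_t=\langle v/r_t\rangle$. Therefore
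\begin{equation}\label{eq:continuity}
\partial_tZ_t+\dv(Z_tF_t)=0,\qquad\nabla F_t\succeq0.
\end{equation}
Since $\langle e^{|y|^2/2}\rangle=1/Z_t$, two applications of Jensen's inequality give
\[
\langle|y|^2\rangle\le2\log(1/Z_t)\le\int|y|^2\dd\nu.
\]
So $F_t$ has at most linear growth in $z$. On the set $\Omega_t=\{Z_t>e^{-K^2}\}$, which is bounded uniformly in $t\le T$, we obtain
\begin{equation}\label{eq:score}
|S_t|\le\sqrt2K,\qquad|\nabla S_t|\le2K^2.
\end{equation}

By Lemma \ref{lem:mix}, the relation $m_t=v_\alpha(\rho_t)$ is equivalent to
\begin{equation}\label{eq:consistent}
u_t=S_t(z_t)+R_t(z_t,u),\qquad\text{where}\quad R_t(z,u)=\frac{\int y\,q^u_t(y)\dd\nu}{\int q^u_t(y)\dd\nu}-S_t(z).
\end{equation}

\begin{lemma}\label{lem:R}
For $t\le T$, $z\in\Omega_t$ and $u,u'\in\mathcal U$,
\[
|R_t(z,u)|\le C\sigma K^4,\quad|\nabla_zR_t(z,u)|\le C\sigma K^5,\quad|R_t(z,u)-R_t(z,u')|\le C\sigma K^3\|u-u'\|_t.
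\]
\end{lemma}

\begin{proof}
Put $P=Z_t^{-1}\int(q_t^u-\gamma)\dd\nu$ and $Q=Z_t^{-1}\int y(q_t^u-\gamma)\dd\nu$. Then $R_t=(Q-PS_t)/(1+P)$. Because $\nu$ is a probability measure, $\int(\gamma+e^{-K^2})\dd\nu\le2Z_t$ on $\Omega_t$. Lemma \ref{lem:kernel} and \eqref{eq:score} now yield
\[
K|P|+|Q|\le C\sigma K^4,\qquad K|\nabla_zP|+|\nabla_zQ|\le C\sigma K^5.
\]
They also show that $KP$ and $Q$ are $C\sigma K^3$-Lipschitz in $u$ for the norm $\|\cdot\|_t$. In particular $|P|\le\frac12$. The claims follow from the quotient rule and \eqref{eq:score}.
\end{proof}

\subsection{A truncated system and the elimination of memory}

Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac12]$ and $0$ on $[\frac34,\infty)$. Put $\chi_t=\chi(-K^{-2}\log Z_t)$. This function is supported in $\Omega_t$, and $|\nabla\chi_t|\le C/K$. We study the system
\begin{equation}\label{eq:trunc}
\dot z_t=F_t(z_t)+\chi_t(z_t)R_t(z_t,u),\qquad u_t=\chi_t(z_t)\big(S_t(z_t)+R_t(z_t,u)\big).
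\end{equation}

\begin{lemma}\label{lem:ode}
For every $z_0$, system \eqref{eq:trunc} has a unique solution on $[0,T]$ with $u\in\mathcal U$. The maps $\Phi_t:z_0\mapsto z_t$ are homeomorphisms of $\R^d$. They form the flow of an ordinary differential equation
\[
\dot z=F_t(z)+E_t(z),
\]
where $E$ is continuous, $E_t=0$ outside $\Omega_t$, $|E_t|\le C\sigma K^4$ and $\Lip E_t\le C\sigma K^5$.
\end{lemma}

\begin{proof}
By \eqref{eq:score} and Lemma \ref{lem:R}, the map $\chi_tS_t$ is $CK^2$-Lipschitz on $\R^d$, and $\chi_tR_t(\cdot,u)$ is $C\sigma K^5$-Lipschitz on $\R^d$.

Fix a continuous path $z$. The right side of the second equation in \eqref{eq:trunc} is continuous in $t$ and bounded by $\sqrt2K+C\sigma K^4\le2K$. As a map of $\mathcal U$ into itself it is a contraction, with constant $C\sigma K^3\le\frac12$. Its fixed point satisfies $\|u[z]-u[z']\|_t\le CK^2\|z-z'\|_t$. Hence $\mathcal E_t[z]=\chi_t(z_t)R_t(z_t,u[z])$ satisfies
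\begin{equation}\label{eq:memory}
|\mathcal E_t[z]|\le C\sigma K^4,\qquad|\mathcal E_t[z]-\mathcal E_t[z']|\le\eta\|z-z'\|_t,\qquad\eta=C\sigma K^5.
\end{equation}
Since $F$ is smooth and grows linearly, Picard iteration gives a unique solution of $\dot z_t=F_t(z_t)+\mathcal E_t[z]$. It depends continuously on $z_0$.

Let $z,z'$ be two solutions. By \eqref{eq:continuity} the field $F_t$ is monotone, so $\frac{\dd}{\dd t}|z_t-z'_t|\ge-\eta\|z-z'\|_t$ for almost every $t$. Integrate this from a time at which $|z-z'|$ attains its maximum on $[0,t]$. As $\eta T\le C\sigma K^7\le\frac12$, we get
\begin{equation}\label{eq:cone}
|z_t-z_t'|\ge\tfrac12\|z-z'\|_t\ge\tfrac12|z_0-z_0'|.
\end{equation}
Thus $\Phi_t$ is injective and has closed range. By invariance of domain the range is also open. So $\Phi_t$ is a homeomorphism with $2$-Lipschitz inverse, and $\Phi_t^{-1}(x)$ is jointly continuous in $(t,x)$.

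Define $E_t(x)=\mathcal E_t[z]$, where $z$ is the unique solution with $z_t=x$. By \eqref{eq:memory} and \eqref{eq:cone}, $E_t$ is $2\eta$-Lipschitz. The other properties are immediate.
\end{proof}

\subsection{Transport and removal of the truncation}\label{sec:liouville}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
By \eqref{eq:continuity}, along the flow of Lemma \ref{lem:ode} we have
\begin{equation}\label{eq:along}
\frac{\dd}{\dd t}\log Z_t(z_t)=-\dv F_t+E_t\cdot S_t,\qquad|E_t\cdot S_t|\le C\sigma K^5.
\end{equation}
Suppose first that $E$ is smooth in $z$. Liouville's formula gives
\[
\Big|\frac{\dd}{\dd t}\log\big(p_t(\Phi_t)\det\nabla\Phi_t\big)\Big|=|E_t\cdot S_t+\dv E_t|\le Cd\sigma K^5.
\]
Since $dT\le K^2$, it follows that $e^{-\kappa_0}p_T\le(\Phi_T)_\#p_0\le e^{\kappa_0}p_T$. In general we mollify $E$ in $z$. This preserves the Lipschitz bound. It changes the bound on $E\cdot S$ by $o(1)$, because $E$ has compact support. The mollified flows converge pointwise, so both inequalities pass to the limit. This proves \eqref{eq:push} with $\Psi(a)=r_T\Phi_T(a/s)$.

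Let $G_0=\{a:Z_T(\Phi_T(a/s))\ge e^{1-K^2/2}\}$. The second moment of $p_T$ is at most $e^{2T}M$, and the unit ball has volume at most $(2\pi)^{d/2}$. So, for every $\varrho>0$,
\[
\mu(\R^d\setminus G_0)\le e\int_{\{Z_T<e^{1-K^2/2}\}}p_T\,\dd z\le e\Big(e^{1-K^2/2}\varrho^d+\frac{e^{2T}M}{\varrho^2}\Big).
\]
For $\varrho^2=6e^{2T}M/\delta$ and large $C_0$, the right side is at most $\delta$.

Let $a\in G_0$. Since $\dv F_t\ge0$, formula \eqref{eq:along} gives $Z_t(z_t)\ge e^{-1}Z_T(z_T)\ge e^{-K^2/2}$ for all $t\le T$. Hence $\chi_t(z_t)=1$, and $(z,u)$ satisfies \eqref{eq:consistent} and $\dot z=z+u$. Let $Y$ solve \eqref{eq:rescaled} with this $u$. Then $r_t(z_t+Y_t)$ solves \eqref{eq:mv}, with mean $r_tz_t$ and consensus point $r_t(z_t+u_t)$. By uniqueness it equals $\oV_t$. Finally, \eqref{eq:bmom} in the appendix gives
\[
\E|Y_t|^2=d\,\E\ell_t^2+\E|b_t|^2\le d\,e^{d\sigma^2T}+C\sigma^2K^4\le2d.
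\]
This proves \eqref{eq:good}.
\end{proof}

\subsection{The limit $t\to\infty$}

Constants now depend on $f$ and $d$. Put $\omega=e^{-\alpha f}$. For $\alpha\ge2$ and $h>0$,
\begin{equation}\label{eq:gibbs}
\Lip\omega\le C\alpha,\qquad\int|v|^2\dd\nu\le C,\qquad\nu(\omega<e^{-h})\le C\alpha^de^{-h/2}.
\end{equation}
The first bound follows from $|\nabla\omega|\le\alpha L(1+2|v|)e^{-f}$. The second holds because $\int f\dd\nu$ is nonincreasing in $\alpha$. For the third, integrating over a ball of radius $1/\alpha$ about a minimizer gives $\int\omega\ge c\alpha^{-d}$, while $\omega\le e^{-h/2}e^{-f}$ on $\{\omega<e^{-h}\}$.

The next lemma is a form of the variance argument of \cite{CCTT}.

\begin{lemma}\label{lem:trap}
Let $d\sigma^2\le\frac12$. Suppose that at some time $T$ the number $\varsigma=(\Var\rho_T)^{1/2}$ satisfies $0<\varsigma\Lip\omega\le\omega(\bar v_T)/8$. Then there is a point $v_\infty$ such that, for $t\ge T$,
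\[
|m_t-\bar v_t|^2\le\Var\rho_t\le\varsigma^2e^{-(t-T)},\qquad|\bar v_t-v_\infty|\le2\varsigma e^{-(t-T)/2}.
\]
\end{lemma}

\begin{proof}
We have $(m_t-\bar v_t)\,\E\omega(\oV_t)=\E[(\oV_t-\bar v_t)(\omega(\oV_t)-\omega(\bar v_t))]$, and the right side has norm at most $\Lip\omega\cdot\Var\rho_t$. Consider the conditions $\E\omega(\oV_t)\ge\omega(\bar v_T)/2$ and $\Var\rho_t\le4\varsigma^2$, which hold strictly at time $T$. As long as they hold, $|m_t-\bar v_t|^2\le\Var\rho_t$, and therefore
\[
\frac{\dd}{\dd t}\Var\rho_t=-2\Var\rho_t+d\sigma^2\big(\Var\rho_t+|m_t-\bar v_t|^2\big)\le-\Var\rho_t.
\]
This gives $|\bar v_t-\bar v_T|\le2\varsigma$ and $\E\omega(\oV_t)\ge\omega(\bar v_T)-3\varsigma\Lip\omega\ge\frac58\omega(\bar v_T)$. So the conditions hold for all $t\ge T$. Integrating $\frac{\dd}{\dd t}\bar v_t=m_t-\bar v_t$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
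Put $\delta'=\delta/10$. By \eqref{eq:gibbs} we can choose $h\le C\Lambda$ with $\nu(\omega<e^{-h})\le\delta'$, and then $1\le T\le C\Lambda$ with
\begin{equation}\label{eq:rT}
r_T\sqrt{d/\delta'}\le\frac1{16}\min\Big\{\frac{e^{-h}}{\Lip\omega},\frac\delta\alpha\Big\}.
\end{equation}
Apply Proposition \ref{prop:transport} with $T$ and $\delta'$. Here $K^2\le C\Lambda$, so $\kappa_0\le\kappa$ and $d\sigma^2\le\frac12$ if the constant in the theorem is large. Let
\[
G=\{a\in G_0:\omega(\Psi(a))\ge e^{-h}/2\}.
\]
We have $\PP(|\mathsf n|^2>d/\delta')\le\delta'$. So \eqref{eq:rT} gives $\PP(\omega(\xi+r_T\mathsf n)<e^{-h}/2)\le2\delta'$, and \eqref{eq:push} gives $\mu(\R^d\setminus G)\le(1+2e)\delta'\le7\delta'$.

For $a\in G$, Lemma \ref{lem:trap} applies by \eqref{eq:good} and \eqref{eq:rT}. It yields a limit $v_\infty(a)$ with
\[
|v_\infty(a)-\Psi(a)|\le2\sqrt{2d}\,r_T,\qquad\omega(v_\infty(a))\ge\tfrac38e^{-h}.
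\]
Hence $f(v_\infty(a))\le(h+1)/\alpha$. The $W_2$ bound follows from Lemma \ref{lem:trap} for $t\ge T$. For $t\le T$ it follows from \eqref{eq:good}, which implies $|\bar v_t-\bar v_T|\le2Kr_t$. This proves (i).

By \eqref{eq:push} we can couple $a\sim\mu$ with $(\xi,\mathsf n)$ so that $\Psi(a)=\xi+r_T\mathsf n$ with probability at least $1-\kappa_0$. If in addition $a\in G$ and $|\mathsf n|^2\le d/\delta'$, then $|v_\infty(a)-\xi|\le\delta/\alpha$ by \eqref{eq:rT}. This proves (ii).
\end{proof}

\section{Applying the transport estimate at a fixed noise level}\label{sec:fixed}

We prove Theorem \ref{thm:fixed}. In this section constants depend on $f,d,s$. Apply Proposition \ref{prop:transport} with $T=\log(1/\delta)$, so that $K^2\le CT$ and $\kappa_0\le\kappa$, and take $G=G_0$. By decreasing $\delta_0$ we can make $T$ as large and $\sigma$ as small as we wish. The threshold $\alpha_0$ is chosen last.

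\subsection{Selection of a minimizer}

If $\dist(\bar v_T,\cV)>2Kr_T$, the integral in \eqref{eq:good} at $t=T$ is at most
\[
e^{-9K^2/8}+\nu\big(\dist(\cdot,\cV)>Kr_T/2\big).
\]
By \eqref{eq:gibbs}, this is less than $e^{-K^2/2}$ for large $\alpha$. So for each $a\in G$ there is $v^*(a)\in\cV$ with $|\bar v_T-v^*(a)|\le2Kr_T$. Together with \eqref{eq:good}, this proves (i).

Now let Assumption \ref{as:2} hold, and fix a small $\varrho>0$. For $a\in G$ we have $v^*(a)=v_j^*$ exactly when $|\Psi(a)-v_j^*|<\varrho$. By Laplace's method \cite{Hwang}, $\nu$ converges weakly as $\alpha\to\infty$ to the probability measure on $\cV$ with weights proportional to $\det(\nabla^2f(v_j^*))^{-1/2}$. Also $\PP(r_T|\mathsf n|>\varrho/2)\le C\delta^2$. The selection probabilities in (ii) therefore follow from \eqref{eq:push}.

\subsection{The other minimizers become negligible}

Fix $a\in G$ and translate so that $v^*(a)=0$. If $\varrho$ is small, there is $g\in\mathcal C^2(\R^d)$ with $c\,\mathrm I_d\preceq\nabla^2g\preceq C\,\mathrm I_d$ and $g=f$ on $\{|v|\le\varrho\}$. It is obtained by cutting off the remainder in the second-order Taylor expansion of $f$. Define
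\[
P_t=\int e^{-\alpha g}\dd\rho_t,\qquad
\Theta_t=\frac1{P_t}\int_{|v|\ge\varrho}(1+|v|)\big(e^{-\alpha f}+e^{-\alpha g}\big)\dd\rho_t.
\]
In this section $\langle\cdot\rangle$ is the average under $P_t^{-1}e^{-\alpha g}\rho_t$, and $m_t'=\langle v\rangle$. Jensen's inequality gives
\begin{equation}\label{eq:jensen}
c|m_t'|^2\le g(m_t')\le\langle g\rangle\le\alpha^{-1}\log(1/P_t)\le\E g(\oV_t).
\end{equation}
Comparing the two weighted means, we also have
\begin{equation}\label{eq:compare}
|m_t-m_t'|\le2\Theta_t\qquad\text{if }\Theta_t\le\tfrac12\text{ and }|m_t'|\le1.
\end{equation}

By Lemma \ref{lem:mix}, $\rho_t$ is the average of the random laws $\cN(X_t,r_t^2\ell_t^2)$, where $X_t=\bar v_t+r_tb_t$ solves
\[
\dd X_t=-(X_t-m_t)\dd t+\sigma\,\dd\bB_t(X_t-m_t).
\]
Fix $p\ge4$, to be chosen below. For $\sigma$ small in terms of $p$, It\^o's formula and the inequalities of H\"older and Young give
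\begin{equation}\label{eq:moments}
\frac{\dd}{\dd t}\|X_t\|_{L^p}^2\le-\|X_t\|_{L^p}^2+3|m_t|^2,\qquad
\frac{\dd}{\dd t}\E|\oV_t-\bar v_t|^p\le-\E|\oV_t-\bar v_t|^p+|m_t-\bar v_t|^p.
\end{equation}
The first inequality also holds with $\oV$ in place of $X$. For large $T$, \eqref{eq:bmom} gives $\|X_T\|_{L^p}\le3Kr_T\le e^{-T/2}$.

Put $t_1=\frac18\log\alpha$. We claim that $|m_t|\le e^{-3t}$ on $[T,t_1]$. Let $t\in[T,t_1]$ and suppose that the claim holds on $[T,t)$, which is an empty condition for $t=T$. By continuity it suffices to show that $|m_t|\le\frac12e^{-3t}$.

\paragraph{Lower bound near the origin.} Let $\zeta=A^{-1}X/r$. Since $\dd\bB\,\dd\bB=(2-d)\mathrm I_d\,\dd t$, It\^o's formula gives
\[
\dd\zeta=r^{-1}A^{-1}\big[(1+(2-d)\sigma^2)\,m\,\dd t-\sigma\,\dd\bB\,m\big].
\]
We have $|A^{-1}|=\ell^{-1}$, $\|\ell_T^{-1}\|_{L^4}\le2$, and $\|\ell_{t'}^{-1}\|_{L^2}\le e^{t'}$ for all $t'$. The assumed bound on $m$ therefore yields $\|\zeta_t\|_{L^2}\le CK$. So with probability at least $\frac12$, both $|X_t|\le CKr_t\ell_t$ and $e^{-t}\le\ell_t\le e^t$. On this event $\alpha^{-1/2}\le r_t\ell_t\le s$. Hence $\rho_t(v)\ge e^{-CT}$ for $|v|\le\alpha^{-1/2}$, and
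\begin{equation}\label{eq:Plow}
P_t\ge e^{-C_2t}\alpha^{-d/2},
\end{equation}
with $C_2$ independent of $p$. We now put $n=C_2+d$ and fix $p=20(n+4)$.

\paragraph{Upper bound away from the origin.} For $|v|\ge\varrho$, $x\in\R^d$ and $\tau>0$ we have $\gamma((v-x)/\tau)\le C(|x|+\tau)^{p/2}$. By \eqref{eq:moments}, $\|X_t\|_{L^p}+\|r_t\ell_t\|_{L^p}\le Ce^{-t/2}$. The Cauchy--Schwarz inequality then gives
\[
\rho_t(v)\le Ce^{(d+1-p/4)t}\qquad\text{for }|v|\ge\varrho.
\]
Assumptions \ref{as:1} and \ref{as:2} imply $f\ge c\dist(\cdot,\cV)^2$, so $\int(1+|v|)(e^{-\alpha f}+e^{-\alpha g})\dd v\le C\alpha^{-d/2}$. With \eqref{eq:Plow} we get $\Theta_t\le e^{-4t}$ for large $T$. Now \eqref{eq:jensen} and \eqref{eq:compare} give
\[
|m_t|\le C\sqrt{\alpha^{-1}\log\alpha}+2e^{-4t}\le\tfrac12e^{-3t},
\]
because $e^{-3t}\ge\alpha^{-3/8}$. This proves the claim. In particular,
\[
P_{t_1}\ge\alpha^{-n},\qquad\Theta_{t_1}\le\alpha^{-1/2},\qquad\|\oV_{t_1}\|_{L^p}\le C\alpha^{-1/16}.
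\]

\subsection{Convergence for all times}

Consider the maximal interval starting at $t_1$ on which $P_t\ge\alpha^{-n}/2$ and $\Theta_t\le\alpha^{-1/4}$. On it $|m_t|\le C\alpha^{-1/4}$, by \eqref{eq:jensen} and \eqref{eq:compare}. By \eqref{eq:moments}, the quantities $|\bar v_t|$, $|m_t-\bar v_t|$ and $\|\oV_t-\bar v_t\|_{L^p}$ are then at most $\alpha^{-1/20}$. Markov's inequality gives
\[
\Theta_t\le C\alpha^n\E|\oV_t-\bar v_t|^p\le C\alpha^{-3}.
\]
Put $I_t=\E|\oV_t-m_t|^2=\Var\rho_t+|m_t-\bar v_t|^2$. Integrating the second inequality of \eqref{eq:moments}, we obtain
\begin{equation}\label{eq:intTheta}
\int_{t_1}^t\Theta\le C\alpha^{-3}\Big(1+\int_{t_1}^tI\Big).
\end{equation}

Let $\cL_t=-(v-m_t)\cdot\nabla+\frac{\sigma^2}{2}|v-m_t|^2\Delta$. For small $\sigma$, strong convexity and \eqref{eq:compare} give
\[
\cL_tg(v)\le g(m_t)-g(v)-c|v-m_t|^2\le g(m_t')-g(v)-c|v-m_t|^2+C\Theta_t.
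\]
Also $\cL_te^{-\alpha g}\ge-\alpha e^{-\alpha g}\cL_tg$. Using \eqref{eq:jensen}, we deduce
\[
\frac{\dd}{\dd t}\E g(\oV_t)\le-cI_t+C\Theta_t,\qquad\frac{\dd}{\dd t}\log P_t\ge-C\alpha\Theta_t.
\]
The first inequality and \eqref{eq:intTheta} imply $\int_{t_1}^tI\le C$ and $\int_{t_1}^t\Theta\le C\alpha^{-3}$. The second then gives $P_t\ge\frac34\alpha^{-n}$. Both defining inequalities of the interval are thus strict, and the interval is $[t_1,\infty)$.

Since $\int_{t_1}^\infty I<\infty$, we have $\liminf_{t\to\infty}\Var\rho_t=0$. As $\bar v_t$ stays bounded, Lemma \ref{lem:trap} applies at some time. Hence $\rho_t\to\delta_{v_\infty}$ and $m_t\to v_\infty$. By \eqref{eq:jensen} and \eqref{eq:compare}, $|v_\infty|\le C\sqrt{\alpha^{-1}\log\alpha}$. This completes the proof of Theorem \ref{thm:fixed}.\qed

\section{The particle system}\label{sec:particles}

We prove Theorem \ref{thm:particles}. Here $\lambda>0$ is arbitrary, and constants depend on $f,d,\lambda,\sigma,\rho_0,\varepsilon$. The sublevel sets of $f$ are compact. So Assumption \ref{as:3} provides $h,\eta>0$ with $h+4\eta<\varepsilon$ and
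\begin{equation}\label{eq:band}
|\nabla f|\ge c\qquad\text{on }\{h\le f\le h+4\eta\}.
\end{equation}
We show that some particle soon gets below this band of values. We then show that the best value cannot climb back through the band before the swarm collapses.

For $x=(x_1,\dots,x_N)$ define the soft minimum, the weights and the consensus point by
\[
f_\alpha(x)=-\frac1\alpha\log\sum_ie^{-\alpha f(x_i)},\qquad w_i=e^{-\alpha(f(x_i)-f_\alpha(x))},\qquad m=\sum_iw_ix_i.
\]
The generator of \eqref{eq:particles} is $\cL=\sum_i\big[-\lambda(x_i-m)\cdot\nabla_i+\frac{\sigma^2}{2}|x_i-m|^2\Delta_i\big]$. In both parts of the theorem we may assume that $\alpha$ is large and $N\le e^{\eta\alpha}$. Then
\begin{equation}\label{eq:softmin}
f_\alpha(x)\le\min_if(x_i)\le f_\alpha(x)+\eta.
\end{equation}
Define the stopping times
\[
\tau_0=\inf\{t:\min_if(V^i_t)\le h\},\qquad\tau_1=\inf\{t\ge\tau_0:f_\alpha(V_t)\ge h+\eta\}.
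\]

\subsection{Exploration}

The following lemma is a particle counterpart of the positivity theorem of \cite{FS}, and it is uniform in $\alpha$. It uses the fact that the consensus point cannot switch off the noise of two separated particles at once.

\begin{lemma}\label{lem:explore}
$\PP(\tau_0>1)\le e^{-cN}$.
\end{lemma}

\begin{proof}
Choose $v\ne v'$ in $\operatorname{supp}\rho_0$. As $d\ge2$, the open set $O=\{f<h\}$ contains a point $y$ off the line through $v$ and $v'$. Let $y'\in O$ be $y$ plus a small positive multiple of $v'-v$. The segments $[v,y]$ and $[v',y']$ are disjoint. Choose $\varrho>0$ so that their distance is at least $8\varrho$ and the closed balls of radius $3\varrho$ about $y,y'$ lie in $O$. Fix $0<\vartheta<\sigma^2\varrho^2\min\{1,\lambda^{-2}\}$.

Let $T^i_t=\sigma^2\int_0^t|V^i-m|^2$. The $Nd$ coordinates of the martingale parts of the particles are pairwise orthogonal. Apply Knight's theorem \cite[Chapter V, \S1]{RY} conditionally on $V_0$. On an enlarged space, the martingale part of $V^i_t$ equals $\widehat B^i(T^i_t)$, where the $\widehat B^i$ are independent $d$-dimensional Brownian motions, independent of $V_0$.

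Form $\lfloor N/2\rfloor$ disjoint pairs $(i,j)$. Call a pair successful if
\[
|V_0^i-v|<\varrho,\qquad\sup_{0\le t\le\vartheta}\big|\widehat B^i(t)-(t/\vartheta)(y-v)\big|<\varrho,
\]
and the same holds for $j$ with $v',y'$. These events are independent, and their probability is positive and independent of $N$ and $\alpha$. It remains to show that one successful pair forces $\tau_0\le1$.

For such a pair let $t_*=1\wedge\inf\{t:\max(T_t^i,T_t^j)=\vartheta\}$. By the Cauchy--Schwarz inequality, the drift moves each of the two particles by at most $\lambda\sqrt\vartheta/\sigma\le\varrho$ up to time $t_*$. So $V^i_t$ stays within $3\varrho$ of $v+(T^i_t/\vartheta)(y-v)$, and likewise for $j$. Hence $|V_t^i-V_t^j|\ge2\varrho$ for $t\le t_*$, and
\[
2\vartheta\ge T^i_{t_*}+T^j_{t_*}\ge\frac{\sigma^2}{2}\int_0^{t_*}|V^i-V^j|^2\ge2\sigma^2\varrho^2t_*.
\]
Thus $t_*<1$. At time $t_*$ one of the two clocks equals $\vartheta$, and that particle lies in $O$.
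\end{proof}

\subsection{A barrier for the soft minimum}

\begin{lemma}\label{lem:barrier}
On $\{f_\alpha\le h+\eta\}$ we have $|m|\le C$. There is $c_1>0$ such that, for every stopping time $\tau\ge\tau_0$, on the event $\{\tau_0\le1\}$,
\[
\PP(\tau_1\le\tau,\ \tau_1<\infty\mid\mathcal F_{\tau_0})\le e^{-c_1\alpha}\big(1+C\alpha^2\,\E[\tau_1\wedge\tau-\tau_0\mid\mathcal F_{\tau_0}]\big).
\]
\end{lemma}

\begin{proof}
Let $f_\alpha(x)\le h+\eta$. If $f(x_i)>h+4\eta$, then $w_i\le Ce^{-3\eta\alpha}e^{-f(x_i)}$. Therefore
\begin{equation}\label{eq:light}
\sum_{i:\,f(x_i)>h+4\eta}w_i(1+|x_i|)^4\le CNe^{-3\eta\alpha}\le Ce^{-2\eta\alpha}.
\end{equation}
The other particles lie in a fixed compact set. So $m$ and $J=\sum_iw_i|x_i-m|^2$ are bounded.

Next we show that
\begin{equation}\label{eq:quarter}
\sum_iw_i(1-w_i)|x_i-m|^2\ge J/4.
\end{equation}
This is clear if all $w_i\le\frac12$. If $w_k>\frac12$, put $J'=\sum_{i\ne k}w_i|x_i-m|^2$. The identity $\sum_iw_i(x_i-m)=0$ and the Cauchy--Schwarz inequality give $w_k^2|x_k-m|^2\le(1-w_k)J'$. Hence $J\le2J'$, while the left side of \eqref{eq:quarter} is at least $J'/2$.

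For $\theta\in(0,1]$ let $H=e^{\theta\alpha(f_\alpha-h)}$. We have
\[
\nabla_if_\alpha=w_i\nabla f(x_i),\qquad\Delta_if_\alpha=w_i\Delta f(x_i)-\alpha w_i(1-w_i)|\nabla f(x_i)|^2.
\]
Using $\sum_iw_i(x_i-m)=0$ once more, we find
\begin{align*}
\frac{\cL H}{\theta\alpha H}={}&-\lambda\sum_iw_i\big(\nabla f(x_i)-\nabla f(m)\big)\cdot(x_i-m)\\
&+\frac{\sigma^2}{2}\sum_iw_i|x_i-m|^2\Big[\Delta f(x_i)+\alpha\big(\theta w_i-(1-w_i)\big)|\nabla f(x_i)|^2\Big].
\end{align*}
If $f_\alpha\le h$, then $H\le1$, and so $\cL H\le C\alpha^2$. If $h\le f_\alpha\le h+\eta$, every particle not counted in \eqref{eq:light} lies in the band \eqref{eq:band}. The bound on the Hessian, \eqref{eq:light} and \eqref{eq:quarter} then give
\[
\frac{\cL H}{\theta\alpha H}\le(C+C\theta\alpha-c\alpha)J+C\alpha e^{-2\eta\alpha}.
\]
Fix $\theta$ so small that the first term is nonpositive for large $\alpha$. Since $H\le e^{\eta\alpha}$, again $\cL H\le C\alpha^2$.

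Finally, $H\ge0$, $H\le1$ at time $\tau_0$, and $H=e^{\theta\eta\alpha}$ at time $\tau_1$. It\^o's formula, with localization and Fatou's lemma, gives the claim with $c_1=\theta\eta$.
\end{proof}

Take $\tau=\tau_0+e^{c_1\alpha/3}$. Lemmas \ref{lem:explore} and \ref{lem:barrier}, together with \eqref{eq:softmin}, prove Theorem \ref{thm:particles}(i).

\subsection{Consensus}

Now let $2\lambda>d\sigma^2$ and $\alpha\ge CN\log^2N$. Put
\[
p=2+\log N,\qquad D=\Big(\sum_{i,j}|x_i-x_j|^p\Big)^{1/p},\qquad U=\frac1N\sum_i|x_i|^2.
\]
Then $\max_{i,j}|x_i-x_j|\le D\le e^2\max_{i,j}|x_i-x_j|$. Let $\tau_2=\inf\{t\ge\tau_0:D(V_t)\le\alpha^{-3}\}$.

\begin{lemma}\label{lem:collapse}
$\E[\tau_1\wedge\tau_2-\tau_0;\ \tau_0\le1]\le\alpha^{CN\log N}$.
\end{lemma}

\begin{proof}
We have $|x_i-m|\le D$, and H\"older's inequality gives $\sum_{i,j}|x_i-x_j|^{p-2}\le e^4D^{p-2}$. Hence $\cL D^p\le e^4\sigma^2p(p+d)D^p$, and so $\cL\log D\le C\log N$ where $D>0$.

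The function $D$ is translation invariant and homogeneous of degree one. Therefore $\sum_i(x_i-m)\cdot\nabla_i\log D=1$, and by the Cauchy--Schwarz inequality
\[
\sum_i|x_i-m|^2|\nabla_i\log D|^2\ge1/N.
\]
If $Q$ is a sufficiently large constant multiple of $N\log N$, it follows that
\[
\cL D^{-Q}\ge QD^{-Q}\Big(\frac{\sigma^2Q}{2N}-C\log N\Big)\ge D^{-Q}.
\]

On $\{f_\alpha\le h+\eta\}$ the point $m$ is bounded, so $2\lambda>d\sigma^2$ gives $\cL U\le-cU+C_3$. Thus at each point of this set either $\cL U\le-1$, or $U\le C$ and hence $D\le C_4\sqrt N$. With $\Gamma=(C_3+1)(C_4\sqrt N)^Q$, we get in both cases
\[
\cL(U-\Gamma D^{-Q})\le-1.
\]
Before time $\tau_2$ we have $U-\Gamma D^{-Q}\ge-\Gamma\alpha^{3Q}$. It\^o's formula and localization give
\[
\E[\tau_1\wedge\tau_2-\tau_0\mid\mathcal F_{\tau_0}]\le U(V_{\tau_0})+\Gamma\alpha^{3Q}.
\]
Finally, $|m|^2\le NU$ everywhere. So $\cL U\le CNU$ and $\E U(V_{\tau_0\wedge1})\le Ce^{CN}$. Since $N\le\alpha$, the claim follows.
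\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:particles}(ii)]
By Lemma \ref{lem:collapse}, $\tau_1\wedge\tau_2$ is almost surely finite on $\{\tau_0\le1\}$. Lemma \ref{lem:barrier} gives
\[
\PP(\tau_0\le1,\ \tau_1\le\tau_2)\le\exp\big(CN\log N\log\alpha-c_1\alpha\big)\le e^{-c_1\alpha/2},
\]
provided $\alpha/(N\log^2N)$ is large enough.

Condition on $\mathcal F_{\tau_2}$, on the event $\{\tau_0\le1,\ \tau_2<\tau_1\}$, and restart time at $\tau_2$. Let $\bar x_t$ and $\Sigma_t$ be the mean and the variance of $\widehat\rho^N_t$. Then $\Sigma_0\le\alpha^{-6}$, and by \eqref{eq:softmin} one particle lies in $\{f\le h+2\eta\}$. Let $\tau_3$ be the first time at which $\Sigma_t=\alpha^{-4}$ or $|\bar x_t-\bar x_0|=\alpha^{-1}$.

Before $\tau_3$ the swarm lies in a fixed compact set, and its diameter is at most $2\sqrt{N\Sigma_t}\le2\alpha^{-3/2}$. Hence $|Nw_i-1|\le C\alpha^{-1/2}$, which gives $|m-\bar x|^2\le C\Sigma/\alpha$. For large $\alpha$,
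\[
\cL\Sigma=-2\lambda\Sigma+d\sigma^2(1-N^{-1})\big(\Sigma+|m-\bar x|^2\big)\le-c\Sigma.
\]
So $e^{ct}\Sigma_t$, stopped at $\tau_3$, is a nonnegative supermartingale. It reaches $\alpha^{-4}$ with probability at most $\alpha^{-2}$.

The drift of $\bar x$ is bounded by $C\sqrt\Sigma$, and its quadratic variation grows at rate at most $C\Sigma$. Also $\E[\Sigma_t;\,t<\tau_3]\le\alpha^{-6}e^{-ct}$. By Doob's inequality, $\bar x_{t\wedge\tau_3}$ converges almost surely, and
\[
\E\sup_t|\bar x_{t\wedge\tau_3}-\bar x_0|\le C\alpha^{-3}.
\]
Consequently $\PP(\tau_3<\infty)\le C\alpha^{-2}$. On $\{\tau_3=\infty\}$ we have $\Sigma_t\to0$ almost surely. So all particles converge to $V_\infty=\lim\bar x_t$, and $f(V_\infty)\le h+2\eta+C/\alpha\le\varepsilon$. Adding the failure probability from Lemma \ref{lem:explore} completes the proof.
\end{proof}

\subsection{Conclusion}

In the regimes of Theorems \ref{thm:main}, \ref{thm:fixed} and \ref{thm:particles}, the original CBO dynamics converges globally without a unique minimizer. With weak noise, the mean-field dynamics chooses among the minimizers according to the Gibbs measure.

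Three questions are not settled here. First, our mean-field results need Gaussian data and weak noise, and we do not know whether generic solutions of \eqref{eq:fp} select a minimizer throughout the range $2\lambda>d\sigma^2$. Second, Theorem \ref{thm:particles} gives a near-optimal particle by time one, but only a crude bound on the time to consensus. Third, we have not treated the time discretization of \eqref{eq:particles}.

\appendix
\section{Proof of Lemma \ref{lem:kernel}}\label{app}

All constants are absolute. Recall that $K$ is large, $K^2\ge dT$, $T\ge1$, and $\sigma K^7$ is small.

\paragraph{Moments.} Let $u$ be any continuous path and let $2\le p\le4K^2$. It\^o's formula gives
\[
\frac{\dd}{\dd t}\E|b_t|^p=\frac{\sigma^2}{2}p(p+d-2)\,\E\big[|b_t|^{p-2}|b_t-u_t|^2\big].
\]
By H\"older's inequality, $\frac{\dd}{\dd t}\|b_t\|_{L^p}^2\le2\sigma^2(p+d)(\|b_t\|_{L^p}^2+|u_t|^2)$. Since $2\sigma^2(p+d)T\le1$, Gr\"onwall's lemma yields
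\begin{equation}\label{eq:bmom}
\|b^u_t\|_{L^p}\le2\sigma\sqrt{(p+d)T}\,\|u\|_t,\qquad t\le T.
\end{equation}
Now let $u\in\mathcal U$ and drop the index $t$. Then $\|b\|_{L^2}\le C\sigma K^2$, and for $p=4K^2$ we have $\|b\|_{L^p}\le C\sigma K^3\le1/(eK)$. The variable $\log\ell$ is Gaussian. Its mean is at most $\sigma^2K^2$ in absolute value, and its variance is at most $\sigma^2T\le\sigma^2K^2$. By Markov's inequality and the Gaussian tail bound, the event
\[
\mathcal A=\{|b|\le K^{-1},\ |\log\ell|\le K^{-2}\}
\]
satisfies $\PP(\mathcal A^c)\le3e^{-4K^2}$.

\paragraph{An envelope.} For $\theta\in[0,1]$ put $w=\ell^{-\theta}(y-\theta b)$ and
\[
H_\theta=(1+|y|/K)\,e^{(d+2)|\log\ell|}\,(1+|w|/K)^3\,\gamma(w).
\]
We claim that
\begin{equation}\label{eq:envelope}
\|H_\theta\|_{L^2}\le C\big(\gamma(y)+e^{-K^2}\big).
\end{equation}
On $\mathcal A$ the exponential factor is at most $e^3$. If moreover $|y|\le4K$, then $|w-y|\le C/K$, so $H_\theta\le C\gamma(y)$. If instead $|y|>4K$, then $|y|/2\le|w|\le2|y|$, so $H_\theta\le Ce^{-|y|^2/16}\le Ce^{-K^2}$.

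On the whole probability space, $|y|\le|b|+e^{|\log\ell|}|w|$. Hence $H_\theta\le C(1+|b|)e^{(d+3)|\log\ell|}$ and $\|H_\theta\|_{L^4}\le C$. So $\mathcal A^c$ contributes at most $C\,\PP(\mathcal A^c)^{1/4}\le Ce^{-K^2}$ to the $L^2$ norm. This proves \eqref{eq:envelope}.

\paragraph{The two estimates.} Let $\phi_\theta=\ell^{-\theta d}\gamma(w)$. Then $q^u_t-\gamma=\int_0^1\E\,\partial_\theta\phi_\theta\,\dd\theta$, and
\begin{align*}
\partial_\theta\phi_\theta&=\big[(|w|^2-d)\log\ell+\ell^{-\theta}w\cdot b\big]\phi_\theta,\\
\nabla_y\partial_\theta\phi_\theta&=\ell^{-\theta}\big[2w\log\ell+\ell^{-\theta}b\big]\phi_\theta-\ell^{-\theta}w\,\partial_\theta\phi_\theta.
\end{align*}
Since $d\le K^2$, these formulas give
\[
(1+|y|/K)\big(K|\partial_\theta\phi_\theta|+|\nabla_y\partial_\theta\phi_\theta|\big)\le C\big(K^3|\log\ell|+K^2|b|\big)H_\theta.
\]
The bracket on the right has $L^2$ norm at most $C\sigma K^4$. The first estimate of the lemma follows from the Cauchy--Schwarz inequality and \eqref{eq:envelope}.

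For the second estimate, move from $u'$ to $u$ along a segment in the convex set $\mathcal U$. Because $b^u$ is linear in $u$, the derivative of $\phi_1$ along this segment is $\ell^{-1}(w\cdot b^{u-u'})\phi_1$. After multiplication by $1+|y|/K$, its modulus is at most $K|b^{u-u'}|H_1$. By \eqref{eq:bmom}, $\|b^{u-u'}\|_{L^2}\le C\sigma K\|u-u'\|_t$. The Cauchy--Schwarz inequality and \eqref{eq:envelope} finish the proof.\qed

\end{document}
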